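\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\IG}{\mathfrak{I}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Biased walks on trees with leaves: a short proof]
{A short proof of the limit laws for biased random walks on
Galton-Watson trees with leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

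\begin{abstract}
Let $\Delta_n$ be the time at which a sub-ballistic biased random walk on a
Galton-Watson tree with leaves reaches level $n$. Ben Arous, Fribergh, Gantert
and Hammond showed that $\Delta_n/n^{1/\gamma}$ is tight for an explicit
$\gamma\in(0,1)$, has infinitely divisible limits along geometric
subsequences, and has no limit when the bias is large. We give a short proof of
these results, including the description of the limit laws, assuming only that
the offspring law has a finite mean. The proof computes one Laplace transform.
It rests on a deterministic recursion for the time spent in a trap and on a law
of large numbers for the numbers of entries into the traps.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let ${\bf f}$ be the generating function of an offspring law with
${\bf f}(0)>0$ and mean ${\bf m}\in(1,\infty)$, and let $q\in(0,1)$ be the
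extinction probability. Let $\omega$ be the corresponding Galton-Watson tree,
conditioned to be infinite, and write $|x|$ for the level of a vertex $x$. The
$\beta$-biased random walk $(X_n)_{n\ge0}$ starts at the root. From a vertex
with $\nu$ children it jumps to the parent with probability $1/(1+\beta\nu)$
and to each child with probability $\beta/(1+\beta\nu)$; from the root it jumps
to a uniform child. Its law given the tree is $P^\omega$, and $\PR$ is the joint
law of the tree and the walk.

Put $\theta={\bf f}'(q)\in(0,1)$. Lyons, Pemantle and Peres \cite{LPP} proved
that the speed of the walk vanishes when $\beta\ge1/\theta$. Throughout the
paper $\beta>1/\theta$, and we set
\[
\gamma=\frac{-\ln\theta}{\ln\beta}\in(0,1),\qquad p=1-\beta^{-1},\qquad
\Delta_n=\inf\{i\ge0:|X_i|=n\}.
\]
Thus $\theta=\beta^{-\gamma}$. The four theorems below are due to Ben Arous,
Fribergh, Gantert and Hammond \cite{BFGH}, under the additional assumption that
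the offspring law has finite variance. Our purpose is to give them a simple
proof, which does not use that assumption.

\begin{theorem}\label{tightness}
(i) The sequence $(\Delta_n/n^{1/\gamma})_{n\ge1}$ is tight under $\PR$.\\
(ii) The sequence $(|X_n|/n^{\gamma})_{n\ge1}$ is tight under $\PR$.\\
(iii) $\PR$-almost surely, $\ln|X_n|/\ln n\to\gamma$.\\
In (i) and (ii), no subsequential limit has an atom at $0$.
\end{theorem}

\begin{theorem}\label{nonconv}
There is $\beta_0=\beta_0({\bf f})<\infty$ such that $\Delta_n/n^{1/\gamma}$
has no limit in distribution when $\beta>\beta_0$.
\end{theorem}

The central statement is that limits do exist along geometric sequences.

\begin{theorem}\label{subsequ}
Let $\lambda>0$ and $n_\lambda(k)=\lfloor\lambda\theta^{-k}\rfloor$. As
$k\to\infty$,
\[
\frac{\Delta_{n_\lambda(k)}}{n_\lambda(k)^{1/\gamma}}\xrightarrow{d}Y_\lambda,
\]
and the law $\mu_\lambda$ of $Y_\lambda$ is infinitely divisible.
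\end{theorem}

The limit is built from two constants and two random variables. The constant
$\rho$ is the number of backbone vertices visited per level
(Proposition~\ref{lln}), and $C_a=\alpha q({\bf m}-\theta)/(1-q)$, with $\alpha$
as in Lemma~\ref{height}. The variable $S$ is the normalized weight of a very
deep trap (Lemma~\ref{nested}), and $W$ is the number of entries into a typical
trap (Proposition~\ref{lln}). Set
\begin{equation}\label{Zdef}
\ZZ=\frac Sp\sum_{i=1}^{\Bin(W,p)}{\bf e}_i,
\end{equation}
where $S$, the mixed binomial variable $\Bin(W,p)$ and the mean one exponential
variables ${\bf e}_i$ are independent. Denote by $\IG(d,0,\LR)$ the law with
characteristic function
\[
t\mapsto\exp\Bigl(idt+\int_0^\infty\Bigl(e^{itx}-1-\frac{itx}{1+x^2}\Bigr)
d\LR(x)\Bigr).
\]

\begin{theorem}\label{limitlaw}
The variable $Y_\lambda$ is distributed as
$(\rho C_a)^{1/\gamma}\,\widetilde Y_{(\rho C_a\lambda)^{1/\gamma}}$, where
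$\widetilde Y_\lambda$ has law $\IG(d_\lambda,0,\LR_\lambda)$, and the following
hold for every $\lambda>0$.
\begin{itemize}
\item[(i)] $\LR_1$ vanishes on $(-\infty,0)$, and for $x>0$
\[
\LR_1(x)=-(1-\beta^{-\gamma})\sum_{k\in\Z}\beta^{\gamma k}\,
\PR[\ZZ>x\beta^k]=\beta^\gamma\LR_1(\beta x).
\]
\item[(ii)] $\LR_\lambda(x)=\lambda^\gamma\LR_1(\lambda x)$, so that
$\LR_{\beta^j}=\LR_1$ for $j\in\Z$.
\item[(iii)] $\displaystyle d_\lambda=\lambda^{1+\gamma}(1-\beta^{-\gamma})
\sum_{k\in\Z}\beta^{(1+\gamma)k}\,
\ES\Bigl[\frac{\ZZ}{(\lambda\beta^k)^2+\ZZ^2}\Bigr]$.
\item[(iv)] The measure $d\LR_\lambda$ has a density.
\item[(v)] $\beta^{-\gamma}\ES[\ZZ^\gamma]\le-x^\gamma\LR_1(x)\le
\ES[\ZZ^\gamma]$ for $x>0$.
\item[(vi)] $\mu_\lambda$ has a density, and its moment of order $a>0$ is
finite exactly when $a<\gamma$.
\item[(vii)] For $\beta>\beta_0$, the function $x^\gamma\LR_\lambda(x)$ is not
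constant on $(0,\infty)$.
\item[(viii)] $\ZZ$ is integrable, $0<\PR[\ZZ=0]<1$, and the law of $\ZZ$ has a
$C^\infty$ density on $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
These are the limit laws of \cite{BFGH}, see Remark~\ref{same}. The prefactor
$(\rho C_a)^{1/\gamma}$ is the one derived in Section~11.1 of that paper; its
introduction displays an extra factor $\lambda^{1/\gamma}$. It is conjectured
there that one may take $\beta_0=1/\theta$. We do not settle this.
\end{remark}

The need for subsequences is easy to see on Laplace transforms. If $H$ is
geometric with $P[H\ge k]=\theta^k$, then
\[
1-E[e^{-s\beta^H}]=(1-\theta)\sum_{j\in\Z}\theta^j(1-e^{-s\beta^j})+O(s)
\qquad(s\to0).
\]
The series is $s^\gamma$ times a periodic function of $\ln s$. A trap of height
$H$ holds the walk for a time close to $\beta^H\ZZ$, and we shall meet the same
series with $\beta^j\ZZ$ in place of $\beta^j$.

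Let us compare our argument with earlier ones. The proof in \cite{BFGH} singles
out the traps whose height exceeds a threshold depending on $n$. It shows that
the other traps are negligible and that the big ones are asymptotically
independent. It then cuts a visit to a big trap into a descent, excursions from
the bottom and an ascent, controls these by $h$-transforms and second moments,
and concludes with a limit theorem for triangular arrays. Bowditch \cite{Bo1}
extended this proof to offspring laws in the domain of attraction of a stable
law of index in $(1,2)$. Gantert and Klenke \cite{GK} use the same splitting of
a visit to find the exact tail oscillations when the trap is a path. For
randomized biases, which lead to stable limits, see \cite{BH,Ha}, and for a
survey see \cite{BF}.

None of these steps is needed here. We condition on the motion outside the
traps, so that the Laplace transform of the elapsed time is exactly a product
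over traps, and we group the factors by the number of entries. This device
comes from the study of trap models on $\Z^d$, see \cite{FM,CW} and especially
\cite[Section~2]{Bo2}. Each factor is computed from the first-step recursion for
Laplace transforms on a tree, which is standard (see for instance \cite{HS}).
The main simplification is in Lemmas~\ref{sandwich} and~\ref{deep}, where two
deterministic inequalities solve this recursion in a deep trap. We also borrow
regeneration at levels from \cite{LPP,DGPZ}, the nesting of conditioned trees
from Geiger \cite{Ge} (as \cite{BFGH} does), and from \cite{BFGH} the idea of
proving Theorem~\ref{nonconv} by comparing two scales that differ by a factor
$\beta^{1/3}$. Apart from the Harris decomposition and textbook probability,
everything we use is proved below.

Sections~\ref{sec_walk} and~\ref{sec_trap} set up the walk and the traps, and
Section~\ref{sec_sketch} outlines the argument. Section~\ref{sec_entries} counts
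the entries into traps, Section~\ref{sec_time} treats a single trap, and
Section~\ref{sec_sum} combines the two. The theorems are proved in
Section~\ref{sec_limit}. The letters $c,C$ denote positive finite constants that
depend only on ${\bf f}$ and $\beta$ and may vary between occurrences.

\section{Decomposing the tree and the walk}\label{sec_walk}

The \emph{backbone} is the set of vertices with infinitely many descendants. A
\emph{bud} is a child of a backbone vertex that is not in the backbone, and its
\emph{trap} is the finite tree formed by the bud and its descendants. The
backbone and the buds together form the \emph{skeleton}. Let $K_x\ge1$ and $L_x$
be the numbers of backbone children and of buds of a backbone vertex $x$. The
Harris decomposition \cite[Section~5.7]{LP} states that the pairs $(K_x,L_x)$
are independent copies of a pair $(K,L)$ with
\[
\ES[s^Kt^L]=\frac{{\bf f}((1-q)s+qt)-{\bf f}(qt)}{1-q},
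\]
and that, given the skeleton, the traps are independent Galton-Watson trees
with generating function ${\bf h}(s)={\bf f}(qs)/q$. We call their law $\Q$.
Note that
\[
{\bf h}'(1)=\theta,\qquad{\bf h}''(1)<\infty,\qquad
\ell:=\ES[L]=\frac{q({\bf m}-\theta)}{1-q}\in(0,\infty).
\]

A \emph{backbone step} is a step between two backbone vertices. Given the tree
and the previous backbone steps, the next one leads away from the root with
probability at least $\beta/(\beta+1)$. By comparison with the biased walk on
$\Z$, the time $\tau_n$ of the first visit to a backbone vertex of level $n$ is
finite, and for every backbone vertex $y$ other than the root
\begin{equation}\label{escape}
P^\omega[\text{the walk started at $y$ never visits the parent of $y$}]\ge p.
\end{equation}

The following quantities refer to the entire trajectory.
\begin{itemize}
\item $A_n$ is the number of backbone steps starting from a level less than $n$.
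\item $R_n$ is the number of visited backbone vertices of level less than $n$,
and $B_n$ is the set of their buds.
\item $W_b$ is the number of steps to the bud $b$ from its parent. Each of them
starts an \emph{excursion} into the trap of $b$, which ends on the return to the
parent. Its duration includes the first and the last step.
\item $\Theta_n$ is $A_n$ plus the total duration of all excursions into the
traps of the buds in $B_n$. For real $y\geq 0$ we put
$\Theta_y=\Theta_{\lfloor y\rfloor}$.
\end{itemize}

\begin{lemma}\label{moments}
We have $\ES[R_n]\le\ES[A_n]\le2n/p$ and
$\ES\bigl[\sum_{b\in B_n}(1+W_b)\bigr]\le4\ell n/p^2$.
\end{lemma}

\begin{proof}
Clearly $R_n\le A_n$. By \eqref{escape}, each backbone step from a given level
is the last one from that level with conditional probability at least $p/2$.
This gives the first bound.

Let $b$ be a bud and $y$ a backbone child of the same vertex $x$. The steps
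$x\to b$ and $x\to y$ are equally likely, so they have the same expected number
of occurrences. Hence \eqref{escape} gives
$E^\omega[W_b]\le P^\omega[x\text{ is visited}]/p$. The last probability does
not depend on the offspring of $x$, so it is independent of $L_x$. Summing over
$x$, the second expectation is at most $(1+1/p)\,\ell\,\ES[R_n]$.
\end{proof}

Erasing all steps that have both endpoints in a trap leaves the \emph{skeleton
walk}. Let $\G$ be the $\sigma$-field generated by the skeleton and this walk.
For a finite rooted tree $\T$, let $D$ be the duration of an excursion into a
trap equal to $\T$. For $s>0$ and integers $w\ge0$ set
\[
u(\T,s)=1-E[e^{-sD}],\qquad
\varphi_w(s)=-\ln E_\Q\bigl[(1-u(\T,s))^w\bigr].
\]

\begin{lemma}\label{product}
Almost surely,
$\displaystyle-\ln\ES[e^{-s\Theta_n}\mid\G]=sA_n+\sum_{b\in B_n}\varphi_{W_b}(s)$.
\end{lemma}

\begin{proof}
Every excursion ends, and it ends where it began. By the strong Markov property
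we may therefore generate $X$ by first running the biased walk on the skeleton,
and then replacing each visit to a bud by an independent excursion into its
trap. The first stage does not involve the traps. So, given $\G$, they are
still independent with law $\Q$, and the trap of $b$ contributes the factor
$E_\Q[(1-u(\T,s))^{W_b}]$.
\end{proof}

Call $n\ge1$ a \emph{cut level} if the walk does not visit the parent of
$X_{\tau_n}$ after time $\tau_n$. At a cut level, $\Theta_n=\tau_n$. A
\emph{block} is the piece of the skeleton walk between two consecutive cut
levels, seen from its starting point, together with the pairs $(K_x,L_x)$ of the
backbone vertices that it visits before its end.

\begin{lemma}\label{cut}
Almost surely there are infinitely many cut levels $c_1<c_2<\cdots$. The blocks
are i.i.d., and $\bar c:=\ES[c_2-c_1]<\infty$. In particular $c_i/i\to\bar c$
and $c_{i+1}/c_i\to1$ almost surely.
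\end{lemma}

\begin{proof}
Let $\F_n$ be generated by the skeleton walk up to its arrival at $X_{\tau_n}$
and by the pairs $(K_x,L_x)$ of the backbone vertices visited earlier. The part
of the skeleton descending from $X_{\tau_n}$ is unexplored, so it is a copy of
the whole skeleton, independent of $\F_n$. Hence
$\PR[n\text{ is a cut level}\mid\F_n]$ is a constant, which is at least $p$ by
\eqref{escape}. By L\'evy's $0$--$1$ law, for every $j$ there is almost surely a
cut level larger than $j$.

Given $\F_n$ and that $n$ is a cut level, the skeleton descending from
$X_{\tau_n}$ and the subsequent skeleton walk have a joint law that depends
neither on $n$ nor on the past. Moreover, $\{c_i=n\}$ is the intersection of
$\{n\text{ is a cut level}\}$ with an event of $\F_n$, and on it the earlier
blocks are determined by $\F_n$. Summing over $n$ shows that the blocks are
i.i.d. Finally, the proportion of cut levels in $\{1,\dots,n\}$ tends almost
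surely to $1/\bar c$ and has mean at least $p$. So $\bar c\le1/p$.
\end{proof}

\section{Constructing traps of all heights at once}\label{sec_trap}

For a finite rooted tree $\T$, with levels counted from its own root, define the
height and the weight by
\[
H(\T)=\max_{x\in\T}|x|,\qquad V(\T)=\sum_{x\in\T}\beta^{|x|}.
\]
The \emph{branches} $\T^1,\dots,\T^\nu$ of $\T$ are the subtrees rooted at the
children of its root. Thus
\begin{equation}\label{Vrec}
V(\T)=1+\beta\sum_{i=1}^\nu V(\T^i).
\end{equation}
The first lemma is Kolmogorov's classical estimate.

\begin{lemma}\label{height}
We have $0<\Q[H=k]\le\Q[H\ge k]\le\theta^k$. There is $\alpha>0$ such that
$\Q[H\ge k]\sim\alpha\theta^k$, and hence $\Q[H=k]\sim\alpha(1-\theta)\theta^k$.
\end{lemma}

\begin{proof}
The numbers $r_k=\Q[H\ge k]$ satisfy $r_{k+1}=1-{\bf h}(1-r_k)$. Therefore
$0<r_{k+1}\le\theta r_k$ and $r_{k+1}/(\theta r_k)=1+O(r_k)=1+O(\theta^k)$. The
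product of these ratios converges to a positive limit.
\end{proof}

\begin{lemma}\label{nested}
There are random trees $(\T_k)_{k\ge0}$ such that $\T_k$ has law
$\Q[\,\cdot\mid H=k]$ and is a branch of $\T_{k+1}$. The variables
$S_k=2\beta^{-k}V(\T_k)$ increase to a limit $S\ge2$, and
\[
\ES[S]\le C_S:=\frac2{\alpha(1-\theta)(1-(\beta\theta)^{-1})}.
\]
\end{lemma}

\begin{proof}
Under $\Q[\,\cdot\mid H=k+1]$, the first branch of height $k$ has law
$\Q[\,\cdot\mid H=k]$, as one sees by conditioning on the number of branches and
on their heights. Kolmogorov's extension theorem gives the sequence. We have
$S_0=2$, and $S_k$ increases by \eqref{Vrec}. Generation $j$ has mean size
$\theta^j$ under $\Q$, so
\[
\ES[S_k]=\frac{2\beta^{-k}E_\Q[V;H=k]}{\Q[H=k]}
\le\frac{2\beta^{-k}}{\Q[H=k]}\sum_{j=0}^k(\beta\theta)^j .
\]
The right-hand side tends to $C_S$, and monotone convergence concludes.
\end{proof}

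\section{Sketch of the proof}\label{sec_sketch}

By Lemma~\ref{product}, two things have to be found: the number of buds of
$B_n$ that are entered exactly $w$ times, and the behaviour of $\varphi_w$ at
$0$. The first does not involve the traps. By the law of large numbers over
blocks, it is about $n\rho\ell\,\PR[W=w]$.

The second does not involve the backbone. When $s$ is of order $\beta^{-k}$,
the passage from $u(\T_{k-1},s)$ to $u(\T_k,s)$ is, up to an error of order
$S_k-S_{k-1}$, the application of a fixed M\"obius map. Iterating this map
identifies the limit of $u(\T_k,\sigma\beta^{-k})$. We then sum over all heights
by dominated convergence, using only $\ES[S]<\infty$ and $\theta<1<\beta\theta$.

This gives the Laplace transform of $\Theta_n$, and the cut levels let us pass
from $\Theta_n$ to $\Delta_n$ and $|X_n|$.

\section{Number of entries into a typical trap}\label{sec_entries}

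Let $N_n(w)=\card\{b\in B_n:W_b=w\}$.

\begin{proposition}\label{lln}
There are a constant $\rho\in[1,\infty)$ and a random variable $W$ with values
in $\{0,1,\dots\}$ such that, almost surely, $A_n=O(n)$, $R_n/n\to\rho$ and
\begin{equation}\label{l1}
\sum_{w\ge0}(1+w)\Bigl|\frac{N_n(w)}n-\rho\ell\,\PR[W=w]\Bigr|\to0 .
\end{equation}
Moreover $\PR[W\ge1]>0$ and $\ES[W\mid W\ge1]\le C_W$, where $C_W<\infty$
depends on ${\bf f}$ but not on $\beta$.
\end{proposition}

\begin{proof}
Each of the sequences $A_n$, $R_n$, $N_n(w)$ and $\sum_w(1+w)N_n(w)$ is
non-decreasing in $n$, and its increment from $c_i$ to $c_{i+1}$ is a fixed
function of the $i$-th block. By Lemma~\ref{cut} and the strong law, each of
them, divided by $n$, converges almost surely to its mean increment divided by
$\bar c$. The limits are finite by Fatou's lemma and Lemma~\ref{moments}. Put
$\rho=\lim R_n/n\ge1$ and $\kappa_w=\lim N_n(w)/n$. Mean increments add up, so
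\[
\frac1n\sum_w(1+w)N_n(w)\to\sum_w(1+w)\kappa_w\le\frac{4\ell}{p^2}
\le\frac{4\ell}{(1-\theta)^2}.
\]
By Scheff\'e's lemma, $\sum_w(1+w)|N_n(w)/n-\kappa_w|\to0$.

List the visited backbone vertices in the order of their first visits. Their
numbers of buds are i.i.d.\ with mean $\ell$, since the offspring of a vertex is
unexplored until that visit. If $n$ is a cut level, $B_n$ consists of the buds
of the first $R_n$ vertices in the list. Hence $\sum_w\kappa_w=\rho\ell$, and
\eqref{l1} holds with $\PR[W=w]:=\kappa_w/(\rho\ell)$.

For $n\geq1$, the event that $X_{\tau_n+1}$ is a bud belongs to $\F_{n+1}$ and,
given $\F_n$, has the constant probability $\ES[\beta L/(1+\beta K+\beta L)]$.
So these events are independent, and each one that occurs provides a different
bud with $W_b\ge1$. By the strong law,
$\sum_{w\ge1}\kappa_w\ge\ES[L/(1+K+L)]>0$. Neither this bound nor the upper
bound on $\sum_w w\kappa_w$ depends on $\beta$.
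\end{proof}

\begin{remark}\label{same}
We shall not need this, but $S$ and $W$ have the laws of the variables
$S_\infty$ and $W_\infty$ of \cite{BFGH}. Indeed, $S_k$ is the mean return time
to a deepest vertex of $\T_k$ (with its entrance edge attached), whose limit is
$S_\infty$. The law of $W_\infty$ is the limit, as $k\to\infty$, of the law of
$W_b$ for the first bud $b$ in the above list whose trap has height at least
$k$. The rank of that bud is geometric, is independent of $\G$, and has a
parameter tending to $0$. The frequency of the value $w$ along the list tends
almost surely to $\PR[W=w]$, so the Abel means do too. The conditioning used in
\cite{BFGH} is on an event of positive probability that does not involve the
traps, so it leaves this limit unchanged.
\end{remark}

\section{Analysis of the time spent in one trap}\label{sec_time}

For $y,v\ge0$ define
\[
M(y)=\frac{\beta y}{1+\beta y},\qquad F(v)=\frac{pv}{p+v}.
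\]
Both functions are increasing and concave and vanish at $0$. In particular $F$
is subadditive and $M(y+z)\le M(y)+\beta z$ for $z\geq 0$. Using
$1+\beta p=\beta$, one checks that
\begin{equation}\label{MF}
M(F(v))=F(\beta v),\qquad F'(v)\le\frac p{p+v}\le1-F(v).
\end{equation}

\begin{lemma}\label{sandwich}
Let $s>0$ and $\eta=1-e^{-2s}$. For every finite tree $\T$ with branches
$\T^1,\dots,\T^\nu$,
\begin{equation}\label{urec}
u(\T,s)=\eta+(1-\eta)\,M\Bigl(\sum_{i=1}^\nu u(\T^i,s)\Bigr)
\end{equation}
and
\begin{equation}\label{ubounds}
F(\eta V(\T))\le u(\T,s)\le\eta V(\T).
\end{equation}
\end{lemma}

\begin{proof}
Write $u,V$ for the values at $\T$ and $u_i,V_i$ for those at $\T^i$. An
excursion into $\T$ consists of one step in, some number $j\ge0$ of excursions
into the branches, and one step out. Therefore
\[
1-u=\frac{e^{-2s}}{1+\beta\nu}\sum_{j\ge0}
\Bigl(\frac{\beta\sum_i(1-u_i)}{1+\beta\nu}\Bigr)^j
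=\frac{1-\eta}{1+\beta\sum_iu_i},
\]
which is \eqref{urec}.

We prove \eqref{ubounds} by induction on the height; at height $0$ the sums
below are empty. First,
$u\le\eta+\beta\sum_iu_i\le\eta+\beta\eta\sum_iV_i=\eta V$. Next, subadditivity
gives $\sum_iu_i\ge F(\eta\sum_iV_i)$. With $v=\beta\eta\sum_iV_i$, we get from
\eqref{urec}, \eqref{MF} and concavity that
\[
u\ge\eta+(1-\eta)F(v)\ge F(v)+\eta F'(v)\ge F(v+\eta)=F(\eta V).\qedhere
\]
\end{proof}

In a deep trap, the lower bound is asymptotically exact.

\begin{lemma}\label{deep}
Almost surely, $u(\T_k,\sigma\beta^{-k})\to F(\sigma S)$ as $k\to\infty$, for
every $\sigma>0$.
\end{lemma}

\begin{proof}
Fix a realization with $S<\infty$. Put $y_k(\sigma)=u(\T_k,\sigma\beta^{-k})$
and $y(\sigma)=\limsup_ky_k(\sigma)$. For $s=\sigma\beta^{-k}$ we have
$\eta V(\T_k)\to\sigma S$, so \eqref{ubounds} gives
\[
0<F(\sigma S)\le\liminf_ky_k(\sigma)\le y(\sigma)\le\sigma S.
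\]
Apply \eqref{urec} to $\T_k$, and use the upper bound in \eqref{ubounds} for all
branches except $\T_{k-1}$. By \eqref{Vrec} and $\eta\le2s$,
\begin{align*}
y_k(\sigma)&\le M(y_{k-1}(\sigma/\beta))
+\eta\bigl(V(\T_k)-\beta V(\T_{k-1})\bigr)\\
&\le M(y_{k-1}(\sigma/\beta))+\sigma(S_k-S_{k-1}).
\end{align*}
Letting $k\to\infty$ yields $y(\sigma)\le M(y(\sigma/\beta))$, that is,
$1/y(\sigma)\ge1+\beta^{-1}/y(\sigma/\beta)$. After $r$ iterations,
\[
\frac1{y(\sigma)}\ge\sum_{i=0}^{r-1}\beta^{-i}
+\frac{\beta^{-r}}{y(\sigma\beta^{-r})}
\ge\sum_{i=0}^{r-1}\beta^{-i}+\frac1{\sigma S}.
\]
As $r\to\infty$, the right-hand side tends to $1/p+1/(\sigma S)=1/F(\sigma S)$.
\end{proof}

We now sum over the height. For $s>0$ and $w\ge0$ let
\begin{equation}\label{Psiw}
\Psi_w(s)=(1-\theta)\sum_{j\in\Z}\theta^j\,
\ES\bigl[1-(1-F(s\beta^jS))^w\bigr].
\end{equation}
The $j$-th term of the series is at most
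\begin{equation}\label{dom}
\theta^j\min\bigl(1,\,ws\beta^jC_S\bigr),
\end{equation}
which is summable over $\Z$ because $\theta<1<\beta\theta$. So $\Psi_w$ is
finite and continuous. Shifting the index gives
$\Psi_w(\beta s)=\beta^\gamma\Psi_w(s)$.

\begin{proposition}\label{onetrap}
For each $w$, we have $\varphi_w(s)=\alpha\Psi_w(s)+o(s^\gamma)$ as $s\to0$.
Moreover $\varphi_w(s)+\Psi_w(s)\le Cws^\gamma$ for all $w\ge0$ and $s\le1$.
\end{proposition}

\begin{proof}
Let $a_w(s)=E_\Q[1-(1-u(\T,s))^w]$. For $\sigma>0$,
\[
\frac{a_w(\sigma\beta^{-k})}{\theta^k}=\sum_{j\ge-k}\frac{\Q[H=k+j]}{\theta^k}\,
\ES\bigl[1-(1-u(\T_{k+j},\sigma\beta^{-k}))^w\bigr].
\]
By \eqref{ubounds}, $u(\T_{k+j},\sigma\beta^{-k})\le\sigma\beta^jS$, so the
$j$-th term is bounded by \eqref{dom} with $s=\sigma$. By Lemmas~\ref{height}
and~\ref{deep} and dominated convergence, the sum tends to
$\alpha\Psi_w(\sigma)$ as $k\to\infty$. The convergence is uniform for
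$\sigma\in[1,\beta]$, since the functions are monotone and the limit is
continuous. Writing $s=\sigma\beta^{-k}$ with $\sigma\in[1,\beta]$, we have
$\theta^k\Psi_w(\sigma)=\Psi_w(s)$ and $\theta^k\le s^\gamma$. Hence
$a_w(s)=\alpha\Psi_w(s)+o(s^\gamma)=O(s^\gamma)$, and the same holds for
$\varphi_w=-\ln(1-a_w)$.

The uniform bound follows from the case $w=1$, because $\Psi_w\le w\Psi_1$ and,
by Jensen's inequality, $\varphi_w\le w\varphi_1$.
\end{proof}

\section{Summing over the traps}\label{sec_sum}

Let $\Psi(s)=\sum_w\PR[W=w]\Psi_w(s)$. Since $1-F(v)=1-p+p/(1+v/p)$, the
definition \eqref{Zdef} gives $\ES[e^{-s\ZZ}\mid S,W]=(1-F(sS))^W$. Therefore
\begin{equation}\label{Psi}
\Psi(s)=(1-\theta)\sum_{j\in\Z}\theta^j\,\ES\bigl[1-e^{-s\beta^j\ZZ}\bigr].
\end{equation}
As $0<\ES[W]<\infty$, the function $\Psi$ is positive and continuous on
$(0,\infty)$. It satisfies
\begin{equation}\label{scaling}
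\Psi(\beta s)=\beta^\gamma\Psi(s),\qquad\text{and hence}\qquad
cs^\gamma\le\Psi(s)\le Cs^\gamma .
\end{equation}

\begin{proposition}\label{main}
Almost surely, as $n\to\infty$ and $s\to0$ in any manner,
\[
-\ln\ES[e^{-s\Theta_n}\mid\G]\sim\rho C_a\,n\,\Psi(s).
\]
\end{proposition}

\begin{proof}
Recall that $C_a=\alpha\ell$ and $\kappa_w=\rho\ell\,\PR[W=w]$. By
Lemma~\ref{product} and Proposition~\ref{onetrap}, for $s\le1$ the two sides
differ by at most $ns^\gamma$ times
\[
s^{1-\gamma}\frac{A_n}n+C\sum_ww\Bigl|\frac{N_n(w)}n-\kappa_w\Bigr|
+\sum_w\kappa_w\frac{|\varphi_w(s)-\alpha\Psi_w(s)|}{s^\gamma}.
\]
The first two terms tend to $0$ by Proposition~\ref{lln}. The third tends to
$0$ by Proposition~\ref{onetrap} and dominated convergence. We conclude with
\eqref{scaling}.
\end{proof}

It remains to relate $\Theta$ to the position of the walk.

\begin{lemma}\label{compare}
Let $\epsilon\in(0,1)$. Almost surely, for all large real $y$,
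\[
|X_i|<y\ \text{ for all }i\le\Theta_{(1-\epsilon)y},\qquad
|X_i|\ge y\ \text{ for all }i\ge\Theta_{(1+\epsilon)y}.
\]
In particular $\Theta_{(1-\epsilon)n}\le\Delta_n\le\Theta_{(1+\epsilon)n}$ for
all large $n$.
\end{lemma}

\begin{proof}
Given $\G$ the traps have law $\Q$. So the probability that some bud of $B_n$
has a trap of height at least $\sqrt n$ is at most
$\ES[\card B_n]\,\theta^{\sqrt n}\le Cn\theta^{\sqrt n}$. By Borel-Cantelli,
this happens for finitely many $n$ only.

By Lemma~\ref{cut}, for large $y$ there are cut levels
$j\in[(1-\epsilon)y,(1-\epsilon/2)y]$ and $j'\in[y,(1+\epsilon)y]$. Up to time
$\tau_j=\Theta_j$, the walk is on the backbone at a level at most $j$ or in the
trap of a bud of $B_j$. Its level is then at most $j+\sqrt j<y$. From time
$\tau_{j'}=\Theta_{j'}$ on, its level is at least $j'\ge y$.
\end{proof}

\section{Limit theorems}\label{sec_limit}

\subsection{Proof of Theorem~\ref{subsequ}}

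Let $n=n_\lambda(k)$ and $t>0$. Since $n\theta^k\to\lambda$, \eqref{scaling}
gives
\[
\rho C_a\,n\,\Psi(tn^{-1/\gamma})
=\rho C_a\,n\theta^k\,\Psi\bigl(t(n\theta^k)^{-1/\gamma}\bigr)
\to\rho C_a\lambda\,\Psi(t\lambda^{-1/\gamma})=:\Phi_\lambda(t).
\]
By Proposition~\ref{main} and bounded convergence,
\[
\ES\bigl[\exp(-t\,\Theta_{(1\pm\epsilon)n}/n^{1/\gamma})\bigr]
\to e^{-(1\pm\epsilon)\Phi_\lambda(t)}.
\]
Using Lemma~\ref{compare} and letting $\epsilon\to0$, we obtain
\begin{equation}\label{LT}
\ES\bigl[\exp(-t\Delta_n/n^{1/\gamma})\bigr]\to e^{-\Phi_\lambda(t)}.
\end{equation}
By \eqref{Psi}, $\Phi_\lambda(t)$ is the integral of $1-e^{-tx}$ against a
measure on $(0,\infty)$, and it is finite. So $e^{-\Phi_\lambda}$ is the Laplace
transform of an infinitely divisible law $\mu_\lambda$ on $[0,\infty)$. The
continuity theorem for Laplace transforms ends the proof. \qed

\subsection{Proof of Theorem~\ref{nonconv}}\label{sub_nonconv}

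If $\Delta_n/n^{1/\gamma}$ converges in law, then $\Phi_\lambda(1)$ does not
depend on $\lambda$, which means that $\Psi(s)/s^\gamma$ is constant. In that
case $\Psi(\beta^{2/3})/\Psi(\beta^{1/3})=\theta^{-1/3}$.

Let $w\ge1$. Keeping only the terms $j\ge0$ in \eqref{Psiw} gives
$\Psi_w(\beta^{1/3})\ge F(2\beta^{1/3})$, while \eqref{dom} gives
$\Psi_w(\beta^{2/3})\le1+wC_S\beta^{2/3}/(\beta\theta-1)$. Since $\Psi_0=0$,
averaging over the law of $W$ given $W\ge1$ yields
\[
\frac{\Psi(\beta^{2/3})}{\Psi(\beta^{1/3})}\le
\Bigl(1+\frac{C_WC_S\,\beta^{2/3}}{\beta\theta-1}\Bigr)
\Bigl(\frac1p+\frac1{2\beta^{1/3}}\Bigr).
\]
Let $\beta\to\infty$ with ${\bf f}$ fixed. Then $\theta$ and $C_W$ do not
change, $C_S$ stays bounded and $p\to1$, so the right-hand side tends to
$1<\theta^{-1/3}$. Hence $\Psi(s)/s^\gamma$ is not constant once $\beta$ exceeds
some $\beta_0$. \qed

\subsection{Proof of Theorem~\ref{tightness}}

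Apply Markov's inequality to $1-e^{-\Theta_y/x}$ and to $e^{-\Theta_y/x}$. By
Proposition~\ref{main} and \eqref{scaling}, for all $x$ and $y$ above an almost
surely finite $\G$-measurable threshold,
\begin{equation}\label{tails}
\PR[\Theta_y>x\mid\G]\le Cyx^{-\gamma},\qquad
\PR[\Theta_y\le x\mid\G]\le\exp(1-cyx^{-\gamma}).
\end{equation}
We combine this with Lemma~\ref{compare} for $\epsilon=1/2$. For fixed $a>1$ and
$n\to\infty$,
\begin{align*}
\PR[\Delta_n>an^{1/\gamma}]&\le\PR[\Theta_{2n}>an^{1/\gamma}]+o(1)
\le Ca^{-\gamma}+o(1),\\
\PR[\Delta_n\le n^{1/\gamma}/a]&\le\PR[\Theta_{n/2}\le n^{1/\gamma}/a]+o(1)
\le e^{1-ca^\gamma}+o(1),\\
\PR[|X_n|\ge an^\gamma]&\le\PR[\Theta_{an^\gamma/2}\le n]+o(1)
\le e^{1-ca}+o(1),\\
\PR[|X_n|<n^\gamma/a]&\le\PR[\Theta_{2n^\gamma/a}>n]+o(1)\le C/a+o(1).
\end{align*}
This proves (i), (ii) and the absence of atoms at $0$.

For (iii), let $\delta\in(0,\gamma)$ and $y=2^k$. Take $x=y^{(1+\delta)/\gamma}$
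in the first bound of \eqref{tails} and $x=y^{(1-\delta)/\gamma}$ in the second.
Both bounds are then summable in $k$. By Borel-Cantelli, applied given $\G$, and
by monotonicity, $\ln\Theta_y/\ln y\to1/\gamma$ almost surely as $y\to\infty$.
Consequently $\Theta_{2n^{\gamma-\delta}}\le n\le\Theta_{n^{\gamma+\delta}/2}$
for large $n$, and Lemma~\ref{compare} gives
$n^{\gamma-\delta}\le|X_n|<n^{\gamma+\delta}$. \qed

\subsection{Proof of Theorem~\ref{limitlaw}}

Define $\LR_\lambda$ by (i) and (ii); the second equality in (i) is a shift of
the index. On $(0,\infty)$,
\begin{equation}\label{levy}
d\LR_\lambda(x)=\lambda^\gamma(1-\theta)\sum_{j\in\Z}\theta^j\,
\PR[\beta^j\ZZ/\lambda\in dx].
\end{equation}
By \eqref{Psi},
$\int_0^\infty(1-e^{-tx})\,d\LR_\lambda(x)=\lambda^\gamma\Psi(t/\lambda)$. Let
$\widetilde Y_\lambda$ have Laplace transform
$\exp(-\lambda^\gamma\Psi(t/\lambda))$. Its characteristic function is
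$\exp\int_0^\infty(e^{itx}-1)\,d\LR_\lambda(x)$, so its law is
$\IG(d_\lambda,0,\LR_\lambda)$ with
$d_\lambda=\int_0^\infty x(1+x^2)^{-1}d\LR_\lambda(x)$. Inserting \eqref{levy}
with $j=-k$ gives (iii). The Laplace transform of
$(\rho C_a)^{1/\gamma}\widetilde Y_{(\rho C_a\lambda)^{1/\gamma}}$ is
$e^{-\Phi_\lambda}$, which by \eqref{LT} is that of $Y_\lambda$.

We turn to (viii). We have $\ES[\ZZ]=\ES[S]\,\ES[W]<\infty$ and
$\PR[\ZZ=0]=\ES[(1-p)^W]\in(0,1)$. Let $g_k(v)=v^{k-1}e^{-v}/(k-1)!$ for
$k\ge1$, and $g_0=0$. On $(0,\infty)$, the law of $\ZZ$ has the density
\[
v\mapsto\sum_{k\ge1}\PR[\Bin(W,p)=k]\;
\ES\Bigl[\frac pS\,g_k\Bigl(\frac{pv}S\Bigr)\Bigr].
\]
Since $0\le g_k\le1$ and $g_k'=g_{k-1}-g_k$, the $r$-th derivative of $g_k$ is
bounded by $2^r$ for all $k$. As $p/S\le1$, we may differentiate any number of
times under the sum and the expectation. This proves (viii), and (iv) follows by
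\eqref{levy}.

For (v), on $\{\ZZ>0\}$ let $J$ be the least integer $j$ with $\beta^j\ZZ>x$.
Summing the geometric series in \eqref{levy} gives
$-\LR_1(x)=\ES[\beta^{-\gamma J};\ZZ>0]$. Now use
$x/\ZZ<\beta^J\le\beta x/\ZZ$.

For (vi), let $x>0$. The jumps of $\widetilde Y_\lambda$ larger than $x$ form a
compound Poisson variable that is independent of the rest and, by (iv), has
absolutely continuous summands. So the singular part of the law of
$\widetilde Y_\lambda$ has mass at most $e^{\LR_\lambda(x)}$, the probability
that there is no such jump. By (v), this tends to $0$ as $x\to0$. Next, for
$0<a<1$,
\[
\ES[Y_\lambda^a]=\frac a{\Gamma(1-a)}\int_0^\infty
\bigl(1-e^{-\Phi_\lambda(t)}\bigr)\frac{dt}{t^{1+a}},
\]
which by \eqref{scaling} is finite exactly when $a<\gamma$. Moments of order
$a\ge1$ are then infinite as well.

Finally, if $x^\gamma\LR_\lambda(x)$ were constant, then so would be
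$\Psi(s)/s^\gamma$. Section~\ref{sub_nonconv} excludes this for $\beta>\beta_0$,
which proves (vii). \qed

\end{document}
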